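\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal E}
\newcommand{\br}{\mathbf r}

\begin{document}
\title{Two-component plasma in a gravitational field:\\
Grand potential at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The grand potential of the two-dimensional two-component plasma under
gravity is known at the solvable coupling $\Gamma=2$. For smeared
charges in a weak field, we obtain rigorously its leading term, and its
leading dependence on the mass difference, at every coupling and every
fugacity. The mass difference gives a universal logarithm. Its
coefficient is proportional to $(4-\Gamma)/\Gamma$ for $\Gamma<4$ and
vanishes for $\Gamma\ge4$. We deduce the profile of the electric
potential, and we show that the contact sum rule holds at any
temperature.
\end{abstract}

\section{Introduction}

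In two papers,\cite{T1,T2} T\'ellez solved a model for the
sedimentation of charged colloids:\cite{BH} charges $\pm q$ with masses
$M_\pm$, in two dimensions, under gravity $g$. Let
$k_\pm=\beta M_\pm g=k_0(1\pm\lambda)$. At $\Gamma=\beta q^2=2$, where
the plasma maps onto free fermions,\cite{CJ} he computed the grand
potential $\omega$ per unit length. He found $\omega\sim-p_0/2k_0$ in a
weak field, $p_0$ being the pressure without gravity.\cite{T2} He also
found a cloud of light particles at an altitude of order
$k_0^{-1}\ln(1/k_0)$, and gave macroscopic arguments for the density
and the electric field below it.\cite{T1} Away from this temperature,
as far as we know, the problem has been treated only by such arguments,
by approximate theories\cite{BH,TB} and by simulation.

Here we treat all temperatures. Fix any $\Gamma>0$, any fugacity $z>0$
at the bottom, and any $|\lambda|<1$. Let $p(z)$ be the pressure
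without gravity. We prove that, as $k_0\to0$,
\begin{equation}\label{main1}
\omega=-\frac1{k_0}\left[\int_0^z p(z')\,\frac{dz'}{z'}+o(1)\right],
\end{equation}
and, which is our main result,
\begin{equation}\label{main2}
\beta\omega(\lambda)-\beta\omega(0)=
-\left[\frac{\lambda^2\max(4-\Gamma,0)}{8\pi\Gamma}+o(1)\right]
k_0\ln\frac1{k_0}\,.
\end{equation}
The coefficient depends neither on $z$ nor on the size of the
particles. In particular the threshold is exactly $\Gamma=4$, however
dense the bottom of the column is.

Kosterlitz--Thouless scaling\cite{KT} suggests why. Free charges
survive on the scale $k_0^{-1}$ as long as
$ze^{-k_0y}k_0^{\Gamma/2-2}\gg1$, so the column should conduct up to
the altitude $(2-\Gamma/2)k_0^{-1}\ln(1/k_0)$ and insulate above. For
the homogeneous gas, screening has been proved at high
temperature,\cite{Yang} and for the Villain lattice gas in the
disordered phase of the associated spin model.\cite{DL} The insulating
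phase has been established for $\Gamma>4$ at small
fugacity.\cite{FS,MK,Falco} These results do not give~(\ref{main2}).
For that we must locate the crossover from both sides for every
$\Gamma<4$, and control the nonlinear response to an unbounded
potential.

Section~\ref{model} defines the model and gives the inequalities that
we use. Section~\ref{GP} proves~(\ref{main1}) and~(\ref{main2}).
Section~\ref{field} deals with the electric field, and the last section
with the sum rule proposed in Ref.~\cite{T2}.

\section{The model}\label{model}

\subsection{Definitions}

A short-distance cutoff is necessary for $\Gamma\ge2$. In place of the
hard core of Ref.~\cite{T2}, we spread each charge uniformly over a
disc, whose radius is our unit of length. The centers lie in
$[1,L-1]\times[0,\infty)$ and the fugacities are $ze^{-k_\pm y}$. The
bottom is a plain hard wall. No electric flux crosses the side walls
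$x=0$ and $x=L$, and we let $L\to\infty$ before $k_0\to0$.

Given a space $W$ of potentials and a linear functional $\nu$ on it,
put
\begin{equation}\label{energy}
(F,G)=\frac1{2\pi\Gamma}\int\nabla F\cdot\nabla G\,,\qquad
\cE(\nu)=\sup_{G\in W}\left[2\nu(G)-\|G\|^2\right].
\end{equation}
Thus $\cE(\nu)$ is the square of the dual norm of $\nu$. A
configuration of signs $e_i$ at points $\br_i$ defines
$\nu(G)=\sum e_i\bar G(\br_i)$, where $\bar G(\br)$ is the mean of $G$
over the unit disc $B(\br,1)$. For the physical system, $W$ consists of
all functions on $(0,L)\times\mathbb R$ with $\|G\|<\infty$. Then
$\cE(\nu)/2$ is $\beta$ times the Coulomb energy, self-energies
included. It is infinite unless the configuration is neutral.

Enlarging $W$ raises $\cE$. If we allow $G$ to jump across a vertical
line, the two sides decouple. Hence the logarithm of the grand
partition function $\Xi_L$ is superadditive in $L$. Since
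$0\le\ln\Xi_L\le Lz(k_+^{-1}+k_-^{-1})$, the limit
$\beta\omega=-\lim L^{-1}\ln\Xi_L$ exists.

Let $\langle\cdot\rangle$ refer to a system in which both species have
the same fugacity $\zeta(\br)$, and let
$\Psi(f)=\langle e^{\nu(f)}\rangle$. The function $\ln\Psi$ is convex,
and it is nonnegative by charge symmetry. For $\zeta=ze^{-k_0y}$,
\begin{equation}\label{diff}
\beta\omega(0)-\beta\omega(\lambda)
=\lim_{L\to\infty}L^{-1}\ln\Psi(-\lambda k_0y)\,.
\end{equation}
We use throughout the notation
\[
\ell=1/k_0\,,\qquad b=\ln\ell\,,\qquad t_*=\max(2-\Gamma/2,0)\,.
\]
The letters $c$ and $C$ denote positive constants independent of $\ell$
and $L$.

\subsection{Correlation inequalities}

Let $\phi$ be the centered Gaussian field in which $\phi(\nu)$ has
variance $\cE(\nu)$. The partition function of the symmetric system is
the Gaussian average of $\exp(2\int\zeta\cos\bar\phi)$. More generally,
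call a weight $\exp\int\cos\phi(\nu)\,d\mu(\nu)$ \emph{admissible} if
$\mu$ is a finite positive measure. For such a weight let
$R=\langle\cos\phi(\nu_0)\rangle$, where $\nu_0$ is any functional.
Ginibre's inequalities,\cite{Gin} in the form due to Fr\"ohlich and
Park,\cite{FP} give:
\begin{itemize}
\item[(a)] $0\le R\le1$.
\item[(b)] The covariance of $\cos\phi(\nu_0)$ and $\cos\phi(\nu)$ is
nonnegative. Hence $R$ increases with $\mu$.
\item[(c)] $R$ increases when the covariance of the Gaussian variables
is lowered as a quadratic form, for instance when $W$ is replaced by a
subspace.
\end{itemize}
Property (c) follows from (b). Lowering a nondegenerate covariance
matrix multiplies the density by factors $e^{-\phi(\nu)^2}$, and
$-\phi^2=\lim_{s\to0}2s^{-2}(\cos s\phi-1)$. Degenerate covariances and
continuous $\mu$ follow by approximation. Forms $\cE$ that impose
neutrality are reached by adding $\epsilon\int G^2$, taken over a
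bounded region, to $\|G\|^2$ and letting $\epsilon\to0$ in the fugacity
series.

If $f\in W$, completing the square in~(\ref{energy}) gives
$\cE(\nu-(f,\cdot))=\cE(\nu)-2\nu(f)+\|f\|^2$. Therefore
\begin{equation}\label{shift}
\Psi(f)=e^{\|f\|^2/2}\,R\qquad\text{with }\nu_0=(f,\cdot)\,.
\end{equation}
It follows that $\Psi(f)$ increases with $\zeta$, and increases when
$W$ is replaced by a subspace that contains $f$. When $f$ grows with
$y$, we first set $\zeta=0$ above some height and truncate $f$ higher
up. The height is then sent to infinity, by monotone convergence of the
numerator and denominator of $\Psi$.

\subsection{Random dilution}\label{dilution}

We need one more inequality. It replaces a weak weight by a strong one
that is rarely present. Suppose that an admissible weight contains
finitely many admissible factors $w_j$ of the form
\begin{equation}\label{wj}
w_j=\text{const}\times\Big[1+\int\cos\phi(\nu)\,d\alpha_j(\nu)\Big],
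\qquad \alpha_j\ge0,\quad\int d\alpha_j\le P/e,\quad P\le1\,.
\end{equation}
It is enough that $w_j$ takes this form after averaging over an
independent Gaussian variable that occurs nowhere else. Keep each index
$j$ independently with probability $P$. Replace $w_j$ by
$\exp\cos\phi(\nu_j)$ if $j$ is kept, and by $1$ otherwise. If $R'$ is
the resulting value of $R$, then
\begin{equation}\label{thin}
R\le\mathbb E\,\sup_{(\nu_j)}R'\,,
\end{equation}
where $\nu_j$ ranges over the functionals occurring in~(\ref{wj}).

To prove this, consider one index. Write $R[w]$ for the value of $R$
when $w_j$ is replaced by $w$, and let $N_\nu\ge0$ be the covariance in
(b) when $w=1$. By (a), the average of the bracket in~(\ref{wj}) is at
least $1$, so
\[
R[w_j]-R[1]\le(P/e)\sup_\nu N_\nu\,.
\]
The function $e^{\cos\theta}$ is at most $e$. Its cosine series has
positive coefficients, and that of $\cos\theta$ exceeds $1$. So (b)
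gives $R[e^{\cos\phi(\nu)}]-R[1]\ge N_\nu/e$. Hence
\[
R[w_j]\le(1-P)R[1]+P\sup_\nu R[e^{\cos\phi(\nu)}]\,.
\]
The systems on the right are again admissible. Treating the indices one
after another gives~(\ref{thin}).

\section{The grand potential}\label{GP}

\subsection{Equal masses}

Let $\Phi[\zeta]=\lim L^{-1}\ln\Xi_L$ for a profile $\zeta(y)$. By (a)
and (b), adding a layer of fugacity increases $\Phi$ by at most twice
the integral of the added fugacity, and the increase grows with the
fugacity already present.

Let $\Phi_d(z)$ be the value of $\Phi$ for a uniform slab of thickness
$d$. It is superadditive in $d$, which defines the pressure
$\beta p(z)=\lim_{d\to\infty}\Phi_d(z)/d\le2z$. The differences
$\Phi_{(j+1)d}-\Phi_{jd}$ increase with $j$, so they are at most
$d\,\beta p(z)$.

Divide the column into layers of thickness $d$ and put
$z_j=ze^{-k_0jd}$. For an upper bound, give layer $j$ the fugacity
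$z_j$ and add the layers from the top downwards. Layer $j$ is added
beneath layers of smaller fugacity, so it contributes at most
$d\,\beta p(z_j)$. For a lower bound, give it the fugacity $z_{j+1}$
and use superadditivity. Thus
\[
\sum_{j\ge1}\Phi_d(z_j)\le-\beta\omega(0)\le\sum_{j\ge0}d\,\beta p(z_j)\,.
\]
Multiply by $k_0$, let $k_0\to0$, and then let $d\to\infty$. Dominated
convergence gives~(\ref{main1}) for $\lambda=0$. The case
$\lambda\ne0$ will follow from~(\ref{main2}).

\subsection{Unequal masses: the lower bound}\label{lower}

We show that, for $f=-\lambda k_0y$,
\begin{equation}\label{LB}
\lim_{L\to\infty}L^{-1}\ln\Psi(f)\ge
\left[\frac{\lambda^2t_*}{4\pi\Gamma}-o(1)\right]k_0b\,.
\end{equation}
Since $\Psi\ge1$, we may suppose that $\Gamma<4$ and $\lambda\ne0$. Fix
$0<t<t'<t_*$. We first build a disc of radius of order $\ell$, with
fugacity at most $C\ell^{-t'}$, that accepts a unit charge at bounded
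cost. Two rows of such discs will form a condenser.

\paragraph{Nested discs.}
A disc of level $0$ has radius $2$. Its fugacity is $z_*$ on the
concentric unit disc and zero elsewhere. A disc of level $m+1$ has
radius $2K^{m+1}$ and contains discs of level $m$. In units of their
radius, their centers $c_j$ are the points of
$a\mathbb Z^2\cap B(0,K/2)$. Here $a\ge5$ and $K\ge8$.

We enlarge $W$ by allowing $G$ to jump across each of the circles,
provided its mean over the circle is the same on both sides. Any
functions given on the pieces can be matched in this way by adding
constants. So the supremum in~(\ref{energy}) splits into a sum over the
pieces. A perforated disc contributes a quadratic form
$\Gamma T(Q_1,Q_2,\dots)\ge0$ in the total charges $Q_j$ inside its
holes, and this form is the same at all levels. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{Thomson}
T\le\frac1{2\pi}\int|\mathbf E|^2
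\end{equation}
for any divergence-free field $\mathbf E$ that has uniformly
distributed flux $2\pi Q_j$ out of hole $j$ and $2\pi\sum Q_j$ through
the outer circle.

Let $T_j$ be the value of $T$ for a single unit charge in hole $j$.
Start from the field with stream function $\arg(\br-c_j)$, which gives
at most $\ln K+C$ in~(\ref{Thomson}). Modify the stream function within
distance $2$ of each other center $c_i$, so that it is constant on that
hole. This costs at most $C|c_i-c_j|^{-2}$. In the annulus
$3K/4<|\br|<K$, interpolate it to $\arg\br$, at bounded cost. Hence
$T_j\le(1+Ca^{-2})\ln K+C$, with absolute constants, and
\[
A:=\sum_je^{-\Gamma T_j/2}\ge c\,a^{-2}K^{2-(1+Ca^{-2})\Gamma/2}\,.
\]
We fix $a$, and then $K$, so large that $A\ge\max(2,K^{t'})$.

Let $Z_Q$ be the partition function of a disc of level $m$ with total
charge $Q$, counting only the energy of the pieces inside it. Put
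$\alpha_m=2Z_1/Z_0$ and $\eta_m=\sum_{Q\ne0}Z_Q/Z_0$. At the next
level,
\[
Z'_Q=\sum_{\sum Q_j=Q}e^{-\Gamma T/2}\prod_jZ_{Q_j}\,.
\]
If $\eta_m\le1$, the terms with at least two nonzero $Q_j$ have total
relative weight at most $C\eta_m^2$. A single nonzero $Q_j$ has
$T=Q_j^2T_j\ge T_j$. Therefore
\[
\alpha_{m+1}\ge A\alpha_m-C_1\eta_m^2\,,\qquad
\eta_{m+1}\le A\eta_m+C_1\eta_m^2\,.
\]
At level $0$, both $\alpha_0$ and $\eta_0$ equal $x_0+O(x_0^2)$, where
$x_0$ is a positive constant times $z_*$. Put $x_m=A^mx_0$ and take
$C_2\ge\max(1,2C_1)$ large. Since $A^2-A\ge2$, induction gives
\[
\alpha_m\ge x_m-C_2x_m^2\,,\qquad\eta_m\le x_m+C_2x_m^2
\]
as long as $x_m\le1/(2C_2)$. Given a level $n$, choose $z_*$ so that
$x_n=1/(2C_2)$. Then
\begin{equation}\label{plate}
z_*\le CK^{-nt'},\qquad\alpha_n\ge1/(4C_2),\qquad\eta_n\le1\,.
\end{equation}

\paragraph{The condenser.}
Cut the container into independent columns of width
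$s=2\pi\Gamma\ell/|\lambda|$. Let $n$ be the largest level whose radius
is at most $s/4$. On the axis of each column place two discs of level
$n$, at the altitudes $s$ and $s+Y$, where $Y=t\ell b$. Set the
fugacity to zero outside them. For large $\ell$,
\[
z_*\le C\ell^{-t'}\le ze^{-k_0(Y+2s)}\,.
\]
So we have only lowered $\zeta$ and enlarged $W$, and $\Psi(f)$ has
decreased.

In the numerator of $\Psi$ for one column, keep only the term in which
the discs carry opposite unit charges, with the signs favored by $f$.
Outside the discs use~(\ref{Thomson}), with a uniform vertical field
$2\pi/s$ between them. By scaling, the two end regions cost a bounded
amount. The exterior thus contributes at most $\pi\Gamma Y/s+C$ to
$\cE/2$.

Each disc is symmetric under reflection through its center, and $f$
minus its central value is odd. Replacing $f$ by its central value in
each disc can therefore only lower the numerator. The denominator is at
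most $Z_0^2(1+\eta_n)^2$. With~(\ref{plate}) we obtain, for one column,
\[
\ln\Psi(f)\ge|\lambda|k_0Y-\pi\Gamma Y/s-C=\tfrac12|\lambda|\,tb-C\,.
\]
Dividing by $s$, and letting $t\to t_*$ after $\ell\to\infty$,
proves~(\ref{LB}).

\subsection{A dilute cell}\label{cell}

The upper bound rests on an estimate for one grounded cell. Let
$\Lambda$ be a square of side at most $C\ell b$, and let
$W=H^1_0(\Lambda)$, with functions extended by zero. Let
$\zeta\le C\ell^{-t}$ be supported within distance $2$ of $\Lambda$.
Let $F\in W$ be supported at distance at least $\ell$ from the
boundary, and suppose that
\begin{equation}\label{hyp}
|F|\le vb,\qquad|\nabla F|\le C/\ell,\qquad
\|F(\cdot+\mathbf a)-F\|^2\le Cb\quad\text{for }|\mathbf a|\le\ell\,.
\end{equation}
Here $t$ and $v>0$ are fixed. Equation~(\ref{shift}) only gives
$\ln\Psi(F)\le\|F\|^2/2\le Cb^2$. We prove that
\begin{equation}\label{cellbound}
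\ln\Psi(F)=o(b^2)\qquad\text{if }\ t-v>t_*\,,
\end{equation}
uniformly over such $\Lambda$, $\zeta$ and $F$.

Let $u_x^{r,d}$ equal $1$ on $B(x,r)$, vanish outside $B(x,d)$, and be
harmonic in between. Then $\|u_x^{r,d}\|^2=1/[\Gamma\ln(d/r)]$. Take
any $N$ points $x_i$, a radius $r=\ell^{1-\gamma+o(1)}$ with
$0<\gamma\le1$, and $u=\max_iu_{x_i}^{r,\ell}$. We have
$\|u\|^2\le N/[\Gamma\ln(\ell/r)]$ and $\int u^2\le N\pi\ell^2$. Hence
$\|Fu\|\le vb\|u\|+C\sqrt N$, and
\begin{equation}\label{cap}
\tfrac12\|Fu\|^2\le Nb\left[\frac{v^2}{2\Gamma\gamma}+o(1)\right],
\end{equation}
uniformly in $N$ and in the points.

\paragraph{The case $v\ge\Gamma$.}
For a configuration of $N$ particles, take $u$ centered on them, with
$r=1$ and $\gamma=1$. Insert $G=(\Gamma/v)Fu$ in~(\ref{energy}). Since
$\nu(Fu)=\nu(F)\le Nvb$, we get
\[
\nu(F)-\cE(\nu)/2\le Nb\,[v-\Gamma/2+o(1)]\,.
\]
The denominator of $\Psi$ is at least $1$. Summing over configurations
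gives $\ln\Psi(F)\le\ell^{\,2-\Gamma/2+v-t+o(1)}$, which tends to zero.

\paragraph{The case $v<\Gamma$.}
We bound $R$, with $\nu_0=(F,\cdot)$, by a fixed number of
renormalization steps. As in Refs.~\cite{KT,FS}, an isolated charge
loses activity when it is spread over a larger scale. Here
inequality~(\ref{thin}) turns this loss into the removal of the charge.

Put $\gamma=v/\Gamma$ and $K=\ell^{(1-\gamma)/n}$. The integer $n$ is
fixed so that
\begin{equation}\label{choosen}
(2+\Gamma/2)/n<t-t_*\,.
\end{equation}
In particular $\ln K$ is proportional to $b$.

Let $X\subset\mathbb Z^2$ be finite, and consider the functions of
$H_0^1(\Lambda)$ that are constant on each disc $B(x,r)$, $x\in X$.
Take the Gaussian field on this space, with its covariance multiplied
by $\sigma\le1$. Let $\phi_x$ be its value on $B(x,r)$. Define
$R(X,r,\Lambda,\sigma)$ as the supremum of $R$ over all weights
$\exp\sum_{x,m}J_{x,m}\cos m\phi_x$, with integers $m$ and finitely
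many nonzero $J_{x,m}\ge0$.

Split the original weight into factors, one for each unit square
centered at a point $x\in\mathbb Z^2$. Each factor has the
form~(\ref{wj}) with $P=C\ell^{-t}$. Its functionals have integer total
charge and are supported in $B(x,2)$. By~(\ref{thin}) and (c),
\begin{equation}\label{start}
R\le\mathbb E\,R(X_0,2,\Lambda,1)\,,
\end{equation}
where $X_0$ contains each of the relevant lattice points independently
with probability $\pi_0=C\ell^{-t}$.

\paragraph{One step.}
Given $(X,r,\Lambda,\sigma)$, put $d=Kr$; we shall always have
$d<\ell$. Let $\Lambda'$ be the set of points of $\Lambda$ at distance
more than $3d$ from its boundary. Call $x\in X$ \emph{isolated} if no
other point of $X$ lies within distance $4d$. Call it \emph{free} if,
in addition, $B(x,d)\subset\Lambda$.

Let $G\in H^1_0(\Lambda')$ be constant on $B(x,2d)$ for every
non-isolated $x$. For an isolated point that is not free, $G$ vanishes
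on $B(x,2d)$ automatically. Let $\tilde G(\br)$ be the mean of $G$ over
$B(\br,d)$. Attach a real number $\xi_x$ to each free point and set
\[
G^\sharp=\tilde G-\sum_{x\text{ free}}\chi_x\,[\tilde G-\tilde G(x)]
+\sum_{x\text{ free}}\xi_x\,u_x^{r,d}\,.
\]
Here $\chi_x$ equals $1$ on $B(x,r)$, vanishes outside $B(x,2r)$, and
has gradient at most $1/r$. Then $G^\sharp\in H_0^1(\Lambda)$, and it
is constant on every $B(x,r)$. Its value there is $\tilde G(x)+\xi_x$
if $x$ is free, and $G(x)$ otherwise.

Define
\[
\mathcal N^2=\|G\|^2+\sum_x\frac{\xi_x^2}{\Gamma\ln K}\,.
\]
We claim that, with $\kappa=Cb^{-1/2}$ and uniformly in $X$,
\begin{equation}\label{two}
\|G^\sharp\|^2\le(1+\kappa)\,\mathcal N^2,\qquad
|(F,G^\sharp-G)|\le\kappa b\,\mathcal N\,.
\end{equation}

For a free point let $D_x^2=\int_{B(x,2d)}|\nabla G|^2$. These discs
are disjoint, so $\sum D_x^2\le C\|G\|^2$. On $B(x,d)$ we have
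$|\nabla\tilde G|\le CD_x/d$. The first sum in $G^\sharp$ therefore has
norm at most $C\|G\|/K$. Since $\int|\nabla u_x^{r,d}|\le Cd/b$, we
also have $|(\tilde G,u_x^{r,d})|\le CD_x/b$. The cross term between
$\tilde G$ and the second sum is thus at most
$Cb^{-1/2}\mathcal N^2$. The $u_x^{r,d}$ have disjoint supports and
$\|\tilde G\|\le\|G\|$. This proves the first inequality.

For the second, (\ref{hyp}) gives
$|(F,\tilde G-G)|=|(\tilde F-F,G)|\le Cb^{1/2}\|G\|$. The first sum
contributes at most $Cb\|G\|/K$. There are at most $C(\ell b/d)^2$ free
points, each with $|(F,u_x^{r,d})|\le Cd/(\ell b)$. So the second sum
contributes at most $C(\sum\xi_x^2)^{1/2}\le Cb^{1/2}\mathcal N$. This
proves~(\ref{two}).

We now compare covariances. Consider an arbitrary linear combination
$\mathcal A(G)=a_0(F,G)+\sum a_xG(x)$ on the old space. On the pairs
$(G,\xi)$, with norm $\mathcal N$, let
\[
\mathcal A'(G,\xi)=a_0(F,G)+\sum a_xG^\sharp(x)\,.
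\]
By~(\ref{two}), the dual norms satisfy
$\|\mathcal A'\|\le\sqrt{1+\kappa}\,\|\mathcal A\|+|a_0|\kappa b$.
Hence
\[
(1+\kappa)^{-2}\|\mathcal A'\|^2\le\|\mathcal A\|^2+\kappa b^2a_0^2\,.
\]
The last term amounts to adding an independent Gaussian variable to
$\phi(\nu_0)$, which multiplies $R$ by $e^{-\sigma\kappa b^2/2}$.
By (c), the old $R$ is thus at most $e^{\kappa b^2/2}$ times its value
for the Gaussian field on the pairs $(G,\xi)$, with covariance factor
$\sigma'=\sigma(1+\kappa)^{-2}$.

In this new system the $\xi_x$ are independent, with variance
$\sigma'\Gamma\ln K$. Each occurs only in the weight of the point $x$.
Averaging over $\xi_x$ brings that weight to the form
\[
\text{const}\times\Big[1+\sum_{m\ne0}\hat w_m\cos m\tilde\phi(x)\Big],
\qquad0\le\hat w_m\le K^{-\sigma'\Gamma m^2/2}\,,
\]
whatever the $J_{x,m}$ are. During the $n$ steps $\sigma'=1-o(1)$. So
(\ref{thin}) applies to the free points, with $P=K^{-\Gamma/2+o(1)}$.
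Isolated points that are not free have constant weights and are
dropped.

Call the kept free points and all the non-isolated points
\emph{survivors}. Choose among them, by a fixed rule, a maximal subset
$X'$ with mutual distances greater than $8d$. Each disc $B(x,2d)$
around a survivor lies in some $B(x',10d)$ with $x'\in X'$. Restrict
$G$ to be constant on these larger discs. By (c),
\begin{equation}\label{step}
R(X,r,\Lambda,\sigma)\le
e^{\kappa b^2/2}\,\mathbb E\,R(X',10Kr,\Lambda',\sigma')\,.
\end{equation}

\paragraph{Iteration.}
Starting from~(\ref{start}), we obtain random sets $X_j$ with radii
$r_j=2(10K)^j$, and $d_j=Kr_j$. Suppose that
$\mathbb P(S\subset X_j)\le\pi_j^{|S|}$ for every finite $S$. A point
of $X_{j+1}$ belongs to $X_j$. Either it was kept in the dilution, or
it has a partner in $X_j$ within distance $4d_j$. Since the points of
$X_{j+1}$ are more than $8d_j$ apart, these partners are distinct and
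do not belong to $X_{j+1}$. Summing over the possibilities, we find
that the same bound holds for $X_{j+1}$ with
\[
\pi_{j+1}=\pi_j\,(P+C\pi_jd_j^2)\,.
\]
If $\pi_j\le\ell^{-t+o(1)}K^{-j\Gamma/2}$ and $j<n$, then
by~(\ref{choosen})
\[
\pi_jd_j^2\le\ell^{\,t_*-t+o(1)}K^2\le K^{-\Gamma/2}\,.
\]
By induction, $\pi_n\le\ell^{-t-(1-\gamma)\Gamma/2+o(1)}$.

After $n$ steps, $r_n=\ell^{1-\gamma+o(1)}$ and the boundary has moved
by $o(\ell)$. Let $u=\max_{x\in X_n}u_x^{r_n,\ell}$. The function
$G_0=F(1-u)$ belongs to the final space and vanishes on all the discs.
The Gaussian component along $G_0$ therefore does not occur in the
weight. Integrating it out bounds the final $R$ by
\[
\exp\left[-\frac{\sigma(F,G_0)^2}{2\|G_0\|^2}\right]
\le\exp\left[-\frac\sigma2\left(\|F\|^2-\|Fu\|^2\right)\right].
\]
(If $G_0=0$, the last bound is trivial.)

Combine this with (\ref{shift}), (\ref{cap}), (\ref{start})
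and~(\ref{step}). Both $n\kappa b^2$ and $(1-\sigma)\|F\|^2$ are
$o(b^2)$, and $v^2/(2\Gamma\gamma)=v/2$. Hence
\[
\Psi(F)\le e^{o(b^2)}\,\mathbb E\,H^{|X_n|},\qquad H=\ell^{\,v/2+o(1)}\,.
\]
Expanding $H^{|X_n|}=\sum_{S\subset X_n}(H-1)^{|S|}$ gives
\[
\ln\mathbb E\,H^{|X_n|}\le C(\ell b)^2\pi_nH
\le\ell^{\,2-\Gamma/2+v-t+o(1)}\,.
\]
This tends to zero, and~(\ref{cellbound}) is proved.

\subsection{Unequal masses: the upper bound}

We treat a slightly more general potential, which is needed in
section~\ref{field}. Let $h$ be continuous and piecewise linear, with
finitely many kinks and $\sup|h'|<1$. Let $f(y)=b\,h(y/\ell b)$ and
$\zeta=ze^{-k_0y}$. We show that
\begin{equation}\label{UB}
\limsup_{L\to\infty}L^{-1}\ln\Psi(f)\le
\left[\frac1{4\pi\Gamma}\int_0^{t_*}h'(t)^2\,dt+o(1)\right]k_0b\,.
\end{equation}

Choose a smooth $\mathbb Z^2$-periodic function $\chi\ge0$ of mean $1$
that vanishes near the lines of the unit grid. We can arrange that
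$\sup\chi\,\sup|h'|\le\lambda_1$ for some $0<\lambda_1<1$. Fix a small
$\theta>0$ and put
\[
s=\theta\ell b\,,\qquad t_1=t_*+3\theta\,,\qquad Y=t_1\ell b\,.
\]
Let $f_1$ be continuous, equal to $f$ on $[-1,Y]$, and constant on each
side of this interval. Let $V=f-f_1$ above $Y$, and $V=0$ below. On the
support of the charges, $f$ is the average over $\mathbf a\in[0,s]^2$
of
\[
f_1+F\,,\qquad F(\br)=V(y)\,\chi\big((\br-\mathbf a)/s\big)\,.
\]
By convexity it suffices to bound $\ln\Psi(f_1+F)$ uniformly in
$\mathbf a$.

Consider the grid of squares of side $s$ shifted by $\mathbf a$. In
each square lying above $Y$, take as a cell the concentric square of
side $s-2$. Apply~(\ref{shift}), and then use (c) to restrict $W$ to
functions that vanish outside the cells. No charge overlaps two cells,
so $R$ factorizes. The gradient of $f_1$ vanishes on the cells and
$(f_1,F)=0$. Applying~(\ref{shift}) again in each cell, we get
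\begin{equation}\label{split}
\ln\Psi(f_1+F)\le\tfrac12\|f_1\|^2+\tfrac12\|F_{\rm row}\|^2
+\sum_{\text{cells }\Lambda}\ln\Psi_\Lambda(F)\,.
\end{equation}
Here $F_{\rm row}$ is the part of $F$ in the row of squares that meets
the line $y=Y$, and $\Psi_\Lambda$ refers to the grounded cell.

Per unit length, the first term is
$k_0b\,[\int_0^{t_1}h'^2+o(1)]/(4\pi\Gamma)$. In the row at $Y$ we have
$|\nabla F|\le C/\ell$, with $C$ independent of $\theta$. So the second
term is at most $C\theta k_0b$ per unit length.

Number the higher rows by $j=0,1,\dots$ In row $j$ we have
$\zeta\le z\ell^{-t}$ and $|F|\le vb$, where
\[
t=t_1+j\theta\,,\qquad v=\lambda_1(j+2)\theta\,,\qquad
t-v\ge t_*+\theta+(1-\lambda_1)j\theta\,.
\]
Dropping the interaction gives
$\ln\Psi_\Lambda(F)\le2zs^2\ell^{\,v-t}$ for every cell. By this bound,
the cells cut by the side walls contribute a finite amount independent
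of $L$. The rows with $t-v>3$ contribute $o(1/s)$ per unit length.

The number of remaining rows does not depend on $\ell$, and their cells
satisfy the hypotheses of section~\ref{cell}. For the last condition
in~(\ref{hyp}), note that $\nabla F$ has Lipschitz constant
$C/(\ell s)$, apart from jumps of size at most $C/\ell$ across finitely
many horizontal lines. By~(\ref{cellbound}), these rows contribute
$o(b^2)/s=o(k_0b)$ per unit length.

Letting $\ell\to\infty$ and then $\theta\to0$ proves~(\ref{UB}). For
$h(t)=-\lambda t$, the bounds~(\ref{LB}) and~(\ref{UB}) agree. With
(\ref{diff}), this proves~(\ref{main2}), and hence~(\ref{main1}) for
all $|\lambda|<1$.

\subsection{Comparison with the solvable case}

At $\Gamma=2$ and small cutoff, $p$ is proportional to $z^2$ up to a
logarithm. To that accuracy, (\ref{main1}) reduces to $-p_0/2k_0$.

Equation~(\ref{main2}) can be tested against the exact formula of
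Ref.~\cite{T2}. With $m_0$ the rescaled fugacity and $x=m_0/k_0$, it
reads
\[
\beta\omega=-\frac{k_0}{2\pi}\sum_\pm\int_{-(1\pm\lambda)/2}^{u_{\max}}
\ln\left[(2/x)^u\,u!\,I_u(x)\right]du\,,
\]
where $u!$ is the factorial function. The cutoff $u_{\max}$ cancels in
$\omega(\lambda)-\omega(0)$. Using
$I_u(x)=e^x(2\pi x)^{-1/2}[1+O(1/x)]$, we find
\[
\beta\omega(\lambda)-\beta\omega(0)=-\frac{k_0}{2\pi}\left[
\frac{\lambda^2}4\ln\frac{m_0}{2k_0}
+\int_0^{\lambda/2}\ln\frac{(-\frac12-u)!}{(-\frac12+u)!}\,du
+O\Big(\frac{k_0}{m_0}\Big)\right].
\]
The coefficient $\lambda^2/8\pi$ of the logarithm is that
of~(\ref{main2}), although the cutoff is different. For general
$\Gamma$ we have determined neither the term of order $k_0$ nor the
corrections to~(\ref{main1}) at equal masses.

\section{The electric field}\label{field}

Let $U(\tau)$ be the mean electric potential below the container minus
that at the altitude $\tau\ell b$, both averaged over $x$. We allow
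$0<\tau\le\infty$, and take any limit point as $L\to\infty$.

Put $f=-\lambda k_0y$ and $f_\tau=\min(k_0y,\tau b)$. Let
$\langle\cdot\rangle_\lambda$ be the average in the system with unequal
masses. Gauss's law and an integration by parts give
\[
L^{-1}\langle\nu(f_\tau)\rangle_\lambda
=-\frac{k_0}{2\pi\Gamma}\,\beta qU(\tau)\,.
\]
By Jensen's inequality,
$\epsilon\langle\nu(f_\tau)\rangle_\lambda\le
\ln\Psi(f+\epsilon f_\tau)-\ln\Psi(f)$. For $|\epsilon|<1-|\lambda|$,
apply~(\ref{UB}) to the first term and~(\ref{LB}) to the second:
\[
-2\epsilon\,\beta qU(\tau)/b\le
(\epsilon^2-2\lambda\epsilon)\min(\tau,t_*)+o(1)\,.
\]
Letting $k_0\to0$, and then $\epsilon\to0$ from both sides, we obtain
\begin{equation}\label{potential}
\beta qU(\tau)=\left[\lambda\min(\tau,t_*)+o(1)\right]\ln\frac1{k_0}\,.
\end{equation}

Thus, on the scale $k_0^{-1}\ln(1/k_0)$ and for $\Gamma<4$, the column
is a condenser. Its field is $\lambda k_0/(\beta q)=(M_+-M_-)g/2q$, the
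value predicted in Ref.~\cite{T1} from screening. The field drops to
zero at the altitude
\[
y_*=\left(2-\frac\Gamma2\right)\frac1{k_0}\ln\frac1{k_0}\,,
\]
so the excess of light particles lies there. On this scale the cloud
descends linearly with $\Gamma$ and reaches the bottom at $\Gamma=4$.

\section{The sum rule}

In Ref.~\cite{T2} a balance of forces led to
\begin{equation}\label{sumrule}
\rho_+(0)+\rho_-(0)=k_0n\,,
\end{equation}
where $\rho_\pm(0)$ are the densities at the bottom and $n$ is the
number of particles per unit length. The rule was checked there at
$\Gamma=2$. A short argument proves it for every $\Gamma$, $k_0$ and
$L$, with the densities averaged over $x$.

Raise the bottom to the altitude $a$. The Coulomb energy is invariant
under vertical translations, and all configurations are neutral. So the
new partition function is $\Xi_L(ze^{-k_0a})$. Its ratio to $\Xi_L(z)$
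is also the probability that the layer $0\le y<a$ contains no center.
The Boltzmann factor is bounded and continuous in the positions, so
this probability is $1-aL[\rho_+(0)+\rho_-(0)]+o(a)$. Comparing the
terms of order $a$ gives~(\ref{sumrule}), since
$Ln=z\,\partial_z\ln\Xi_L$.

By convexity in $\ln z$, both sides of~(\ref{sumrule}) converge as
$L\to\infty$ to $-k_0z\,\partial_z\beta\omega$ wherever this derivative
exists, that is, for all but at most countably many $z$.

\end{document}
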